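\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Grid Points with No Four Coplanar from Weighted Sweeps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the $n\times n\times n$ grid contains $(6/5-o(1))n$ points of which no four are coplanar. This improves the classical bound $(1-o(1))n$ given by the moment curve modulo a prime. The points are chosen at random during one sweep through the grid. We reduce the success of the sweep to an integral inequality over plane sections, which we verify by symmetrization and without a computer. The reduction holds for sets with no $d+1$ points on a hyperplane in any dimension $d\ge3$. It shows that the moment curve is asymptotically optimal in none of these dimensions.
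\end{abstract}

\section{Introduction}

Curves over finite fields have long been the main source of large sets of lattice points in general position. Dudeney's no-three-in-line problem \cite{Dudeney} asks for the largest subset of the $n\times n$ grid without three collinear points. Erd\H{o}s observed that a parabola modulo a prime gives $(1-o(1))n$ points (see \cite{Roth}), and in 1975 Hall, Jackson, Sudbery and Wild \cite{HJSW} obtained $(3/2-o(1))n$ points from a hyperbola.

In dimension $d$ one asks for the largest number $f_d(n)$ of points of $\{1,\dots,n\}^d$ with no $d+1$ on a hyperplane. The argument of Erd\H{o}s, applied to the moment curve, and a covering by parallel hyperplanes give
\[(1-o(1))n\le f_d(n)\le dn.\]
Closing this gap is a long-standing problem; see \cite{BK} and \cite[Chapter 10]{BMP}. The case $d=3$, the no-four-in-plane problem, also underlies crossing-free graph drawing \cite{CELR}, and small instances have been studied by computer \cite{Kudriashov}. We know of no published improvement of the constant $1$ for any $d\ge3$.

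Random methods have recently become competitive in the plane. They determine the answer when three or more points are allowed on a line \cite{GK,GGGKKP}. Closest to the present paper is the computer-assisted bound $(1.5050371-o(1))n$ of Prellberg \cite{Prellberg} for the no-three-in-line problem, which builds on an earlier wavefront construction cited there. The plan of sweeping the grid with one trial per site, nonuniform target probabilities and a product estimate appears in that work, and we claim no novelty for it. It belongs to the semi-random method for independent sets \cite{AKPSS,BB}. The use of weights which evolve as martingales is familiar from Johansson's colouring argument (see \cite{MR}).

\medskip
Here we decide whether the moment curve is asymptotically optimal for $d\ge3$: it never is. Our main result is
\[f_3(n)\ge(6/5-o(1))n.\]
For every larger $d$ we obtain an explicit constant greater than $1$, for instance $1.19$ for $d=4$ and $1.37$ for $d=5$. The asymptotic value of $f_3(n)/n$ is not determined.

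Two difficulties are absent from the plane. First, two hyperplanes can share many grid points and two points lie on many hyperplanes, so the fates of two points can be strongly correlated. We isolate a sparse set of pairs outside which these correlations are bounded. Second, the probability that a point survives is governed by an integral over all hyperplanes through it. We bound this integral by tools from convex geometry.

\medskip
Section \ref{sec:background} collects the background on grids and lattices. In Section \ref{sec:weights} we assign weights to the grid and estimate the weights of its hyperplanes. Section \ref{sec:sweep} describes and analyzes the sweep, and ends with the bound in dimension three. Higher dimensions are treated in Section \ref{sec:general}.

\section{General Position and Integer Lattices}\label{sec:background}

We fix $d\ge3$ and write $V=\{1,\dots,n\}^d$. The letter $C$ denotes positive constants which depend only on $d$, and logarithms are natural.

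\begin{definition}
A subset of $\R^d$ is in \emph{general position} if no hyperplane contains $d+1$ of its points. The largest size of such a subset of $V$ is denoted by $f_d(n)$.
\end{definition}

If $q\le n$ is prime, the points $(t,t^2,\dots,t^d)$ reduced modulo $q$ are in general position, by Vandermonde's determinant. This is the moment curve construction.

All hyperplanes that we count pass through a point of $V$ and have a primitive normal vector $a\in\Z^d$, which is unique up to sign. Its Euclidean length $|a|$ is the \emph{height} of the hyperplane. We put $L_a=a^\perp\cap\Z^d$. A sublattice of $\Z^d$ is \emph{primitive} if it contains all integer points of its real span.

The first three of the following facts are standard \cite{Cassels,Schmidt}, and the last is due to Schmidt \cite{Schmidt}.

\begin{theorem}\label{thm:lattice}
Let $L\subseteq\Z^d$ be a lattice of rank $m$ with successive minima $1\le\mu_1\le\dots\le\mu_m$.
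\begin{enumerate}
\item We have $\det L\le\mu_1\cdots\mu_m\le C\det L$, and $L$ has a basis of vectors of length at most $C\mu_m$.
\item At most $C\prod_i\max\{1,R/\mu_i\}$ vectors of $L$ have length at most $R$.
\item If $L$ is primitive, then $\det(L^\perp\cap\Z^d)=\det L$. In particular, $\det L_a=|a|$.
\item At most $CD^d$ primitive sublattices of rank $m$ have determinant at most $D$.
\end{enumerate}
\end{theorem}

Primitive vectors have density $1/\zeta(d)$ and equidistributed directions. Hence, for a continuous function $g$ on the unit sphere with its surface measure,
\begin{equation}\label{eq:equi}
\sum_{a\text{ primitive},\ |a|\le X}\frac{g(a/|a|)}{|a|^d}
=\Big(\frac1{\zeta(d)}\int_{S^{d-1}}g+o(1)\Big)\log X .
\end{equation}

\section{Hyperplanes of the Weighted Grid}\label{sec:weights}

We order $V$ lexicographically, so that $y<z$ implies $y_1\le z_1$. The intended density of our point set depends only on the first coordinate.

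\begin{definition}
A \emph{profile} is a step function $\rho\colon[0,1]\to(0,d]$. For $x\in[0,1]^d$ and $a\ne0$, let $A_x(a)$ be the integral of $\rho(y_1)$, with respect to $(d-1)$-dimensional volume, over
\[\{y\in[0,1]^d \mid y_1\le x_1,\ a\cdot(y-x)=0\}.\]
The profile is \emph{admissible} if, for all $x\in[0,1]^d$,
\[\Phi(x):=\frac12\int_{S^{d-1}}A_x(a)^d\,da\le d!\,\zeta(d).\]
\end{definition}

Fix an admissible profile and $0<\eta<1/10$. Choose an integer $k\ge2$ and numbers $\theta,h,\varepsilon$ with
\[
\Big(\frac{1-\eta}{1-\eta/2}\Big)^k\le\eta,\qquad
\theta=\frac1{3(kd+1)^2},\qquad
h=\frac1{\eta\theta^{d+1}},\qquad
\varepsilon=\frac{\eta^2}{20d}.
\]
From now on $n$ is large. The symbols $O$ and $o$ may depend on these parameters, but they are uniform in the grid points. For $z\in V$ put
\[p(z)=(1-\eta)\,\rho(z_1/n)\,n^{1-d}.\]
For any function on $V$, its value on a set means the sum over the grid points of that set. We also write $p_T=\prod_{z\in T}p(z)$.

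\begin{definition}
A hyperplane is \emph{rich} if its height is at most $n^\varepsilon$, and \emph{poor} otherwise. It is \emph{full} if $\mu_{d-1}(L_a)\le\sqrt d\,n$. Two distinct points are \emph{tied} if there are two different rich hyperplanes containing both.
\end{definition}

Rich hyperplanes are full, and so are hyperplanes spanned by points of $V$.

\begin{lemma}\label{lem:weights}
Every hyperplane $H$ has $p(H)\le(1-\eta)d$, and every flat of codimension two has weight at most $d/n$. If $H$ is full, then $|a|\le Cn^{d-1}$ and $p(H)\le C/|a|$. The points tied to a given point have total weight at most $n^{-3/4}$.
\end{lemma}

\begin{proof}
A flat of dimension $j$ contains at most $n^j$ points of $V$, which gives the first claim. The second follows from parts 1--3 of Theorem \ref{thm:lattice}. The points tied to a given point lie on $O(n^{2d\varepsilon})$ flats of codimension two, which gives the third.
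\end{proof}

Hyperplanes of height at most $h$ are handled by a colouring. Colour $V$ with $d$ colours, and call the points of one colour on one such hyperplane a \emph{cell}. There are $O(n)$ cells, and each point lies in $O(1)$ of them. By Lemma \ref{lem:weights} and Hoeffding's inequality, a random colouring satisfies
\begin{equation}\label{eq:cell}
p(K)\le1-\eta/2\quad\text{for every cell }K
\end{equation}
with positive probability. We fix such a colouring.

\begin{definition}
An \emph{edge} is a set of $d+1$ points of $V$ on a hyperplane of height greater than $h$, such that any $d$ of them are affinely independent and no two are tied. It is rich or poor according to its hyperplane. A \emph{link} is an edge or a pair of points in a common cell.
\end{definition}

\begin{lemma}\label{lem:ext}
Let $T\subseteq V$ be nonempty and let $x,x'\in V$ be distinct.
\begin{enumerate}
\item The sum of $p_{e\setminus T}$ over all links $e\supseteq T$ is $O(\log n)$.
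\item The sum of $p_{e\setminus\{x\}}$ over the rich edges $e\ni x$ is at most $C\varepsilon\log n$.
\item If $|T|\ge2$, the sum of $p_{e\setminus T}$ over the poor edges $e\supsetneq T$ is at most $n^{-\varepsilon/2}$.
\item The sum of $p_{e\setminus\{x\}}$ over the poor edges $e\ni x$ whose hyperplane contains $x'$ is at most $n^{-\varepsilon/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In part 1, the pairs and the term $e=T$ contribute $O(1)$. So let $T$ be a proper subset of an edge. The normals of the hyperplanes through $T$ lie in a lattice of rank $m=d+1-|T|$. By Lemma \ref{lem:weights}, the edges with normal $a$ contribute at most $C|a|^{-m}$. Each dyadic range of heights therefore contributes at most $C$, proving parts 1 and 2.

For part 3, if $m=1$ there is only one hyperplane, and it contributes at most $Cn^{-\varepsilon}$. If $m\ge2$, the lattice of normals has $\mu_2>n^\varepsilon$, since otherwise the points of $T$ would be tied. It then has at most $CR^mn^{-\varepsilon}$ vectors of length at most $R$, for every $R\ge n^\varepsilon$. The sum is thus $O(n^{-\varepsilon}\log n)$.

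In part 4 we sum $C|a|^{-d}$ over vectors of length greater than $n^\varepsilon$ in a lattice of rank $d-1$. This gives $O(n^{-\varepsilon})$.
\end{proof}

In the next estimate the constant matters. It is a weighted relative of Katznelson's count of singular integer matrices \cite{Katznelson}.

\begin{proposition}\label{prop:degree}
For every $z\in V$, the sum of $p_{e\setminus\{z\}}$ over the edges with last point $z$ is at most $(1-\eta)(d-1)\log n$.
\end{proposition}

\begin{proof}
The sum is at most $\sum_H\lambda_H^d/d!$, where $H$ runs over the full hyperplanes through $z$ and $\lambda_H=p(\{y\in H\mid y<z\})$.

\noindent\underline{\textbf{Case I: $\mu_{d-1}(L_a)>n/\log n$}}. These normals fall into $O(\log\log n)$ ranges $\mu<\mu_{d-1}\le2\mu$. Fix one range. Vectors realizing the first $d-2$ minima of $L_a$ span a subspace whose integer points form a lattice of determinant $D\le\mu_1\cdots\mu_{d-2}\le(2\mu)^{d-2}$. Thus $|a|\ge D\mu/C$, and $a$ lies in the orthogonal lattice $M$, which has rank two and determinant $D$.

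For $R\ge D$ the lattice $M$ has at most $CR^2/D$ vectors of length at most $R$. Hence the sum of $|a|^{-d}$ over the relevant $a\in M$ is at most $CD^{1-d}\mu^{2-d}$. By part 4 of Theorem \ref{thm:lattice}, summing over all $M$ with $D\le(2\mu)^{d-2}$ gives at most $C$. So this case contributes $O(\log\log n)$.

\noindent\underline{\textbf{Case II: $\mu_{d-1}(L_a)\le n/\log n$}}. Now $L_a$ has a fundamental domain of diameter $O(n/\log n)$. Each step of $\rho$ cuts out a convex subset of $H$ of diameter $O(n)$. Counting the lattice points in these subsets gives, uniformly,
\[\lambda_H\le\frac{(1-\eta)A_{z/n}(a)+o(1)}{|a|}.\]
The function $A_x(a)$ is bounded, and it is jointly continuous in $x$ and $a$ when $a$ is not a coordinate direction. Therefore \eqref{eq:equi} holds for $g=A_x^d$, uniformly in $x$. We take $X=Cn^{d-1}$ and note that $\pm a$ give the same hyperplane. This case then contributes at most
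\[\Big((1-\eta)^d\,\frac{\Phi(z/n)}{d!\,\zeta(d)}+o(1)\Big)(d-1)\log n .\]
The claim follows from admissibility.
\end{proof}

\section{Point Sets from a Weighted Sweep}\label{sec:sweep}

We visit the points of $V$ in order. At its turn, the point $z$ is \emph{selected} with a probability $r(z)$ determined by the earlier turns. Let $\xi(z)$ be the indicator of this event.

\begin{definition}
Let $u<z$. We say that $u$ \emph{threatens} $z$ if there is a link whose last two points are $u$ and $z$ and whose other points, if any, have been selected. The threat is \emph{along} the hyperplane of that edge or cell. We call $u$ a \emph{cross threat} to two distinct points if it threatens both, but there is no rich hyperplane along which it threatens both.
\end{definition}

The \emph{current weight} of $z$ is
\begin{equation}\label{eq:weight}
w(z)=p(z)\prod_{u\text{ threatens }z}\frac{1-\xi(u)}{1-r(u)}.
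\end{equation}
It vanishes if a point threatening $z$ is selected. Whether $u$ threatens $z$ is known before the turn of $u$, so $\E\,w(z)=p(z)$.

We put $r(z)=w(z)$ if $z$ passes the following five tests, and $r(z)=0$ otherwise. All sums and products in the tests run over points $u<z$.
\begin{enumerate}
\item[(T1)] $w(z)\le n^{-\varepsilon}$.
\item[(T2)] $\prod_{u\in K}(1-r(u))\ge\eta/4$ for each cell $K\ni z$, and $\sum_{u\in H}r(u)\le\theta$ for each rich hyperplane $H\ni z$ of height greater than $h$.
\item[(T3)] The sum $R(z)$ of $r(u)$ over the points threatening $z$ by a rich edge is at most $\sqrt\varepsilon\log n$.
\item[(T4)] The sum of $r(u)+\xi(u)$ over the points tied to $z$ is at most $n^{-\varepsilon}$.
\item[(T5)] For every pair of points of $V$, the sum of $r(u)$ over its cross threats is at most $n^{-\varepsilon/4}$.
\end{enumerate}
By \eqref{eq:weight} and (T4), the set $S$ of selected points contains no link and no tied pair. We will show that the tests remove little weight.

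\subsection{Correlations}

Put $\ell(v)=-\log(1-r(v))$, so that $\ell(v)\le(1+n^{-\varepsilon})r(v)$ by (T1). For $T\subseteq V$, let $j_T(v)$ be the number of points of $T$ threatened by $v$, and define
\[J(T)=\sum_{v\in V}\max\{j_T(v)-1,0\}\,\ell(v).\]

\begin{lemma}\label{lem:product}
If $T$ is the disjoint union of fixed sets $Y$ and $U$, then
\[\E\Big[\ee^{-J(T)}\prod_{y\in Y}\xi(y)\prod_{u\in U}w(u)\Big]\le p_T .\]
\end{lemma}

\begin{proof}
Follow $\ee^{-J(T)}\prod_{x\in T}w(x)$ through the sweep, including at each stage only the terms from completed turns. At the turn of $y\in Y$, replace its factor $w(y)$ by $\xi(y)$. The initial value is $p_T$, and it suffices to show that this process is a supermartingale.

Consider the turn of $v$ and put $j=j_T(v)$. If $v\notin Y$ and $j=0$, nothing changes. If $v\notin Y$ and $j\ge1$, the process is multiplied by $(1-\xi(v))/(1-r(v))$, which has conditional mean $1$. If $v\in Y$ and $j=0$, the factor $w(v)$ is replaced by one of conditional mean $r(v)\le w(v)$. If $v\in Y$ and $j\ge1$, the process becomes zero.
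\end{proof}

\begin{lemma}\label{lem:J}
The following hold for every outcome of the sweep.
\begin{enumerate}
\item If $T$ has bounded size and no tied pair, then $J(T)=O(1)$. If moreover $|T|\le kd+1$ and no two points of $T$ share a cell, then $J(T)\le1$.
\item If $u<z$ and $r(u)>0$, then $J(\{u,z\})\le2\sqrt\varepsilon\log n+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the tests to the last point with $r>0$ in each of the following sums. We find that $\ell(K)=O(1)$ for each cell $K$, that $\ell(H)\le2\theta$ for each rich hyperplane of height greater than $h$, and that the sum of $\ell$ over the cross threats to any pair is $o(1)$.

Two points which are not tied lie on at most one rich hyperplane. Their value of $J$ is therefore $O(1)$, and it is at most $3\theta$ unless they share a cell. Since $J(T)$ is at most the sum of $J$ over the pairs in $T$, part 1 follows.

For part 2, a common threat which is not a cross threat threatens $u$ in a cell or by a rich edge. The bound follows because $u$ passes (T3).
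\end{proof}

To use part 1 in moment estimates, we have to avoid tied pairs. A \emph{record} of $u$ is a set $F(u)$ consisting of $u$ and at most $2d-2$ selected points preceding $u$. A sequence $u_1,\dots,u_m$ of points with given records is \emph{separated} if $u_i\notin F(u_j)$ for all $i\ne j$, and the union of the records contains no tied pair.

\begin{lemma}\label{lem:separated}
Fix $m$. Let $U$ be a set of points with $r>0$, each given a record and a number $0\le q(u)\le r(u)$. If $q(U)\ge X\ge n^{-\varepsilon/4}$, then the sum of $q(u_1)\cdots q(u_m)$ over the separated sequences in $U$ is at least $X^m/2$.
\end{lemma}

\begin{proof}
For $v\le u$ in $U$, say that $v$ clashes with $u$ if $v$ lies in $F(u)$ or is tied to some $y\in F(u)$. In the second case $v<y$, since otherwise $y$ is selected and $v$ fails (T4). By (T1) and (T4), the points clashing with $u$ have total $q$-value at most $4dn^{-\varepsilon}$.

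A sequence without clashes is separated. Indeed, suppose that $x<x'$ are tied points in the union of its records. As $x'$ passes (T4), the point $x$ is not selected. It is therefore one of the $u_i$, and this gives a clash. The required sum is thus at least $q(U)^m-4dm^2n^{-\varepsilon}q(U)^{m-1}\ge X^m/2$.
\end{proof}

\begin{proposition}\label{prop:cross}
With probability at least $1-n^{-d}$, every point passes {\rm(T5)}.
\end{proposition}

\begin{proof}
Fix distinct $x,x'$ and an integer $m$. For each cross threat $u$ with $r(u)>0$, choose links $e,e'$ by which it threatens $x,x'$. Give it the record $(e\cup e')\setminus\{x,x'\}$.

Apply Lemma \ref{lem:separated} with $q=r$, and take expectations using Lemmas \ref{lem:product} and \ref{lem:J}. The probability that the sum for this pair exceeds $n^{-\varepsilon/4}$ is at most
\begin{equation}\label{eq:moment}
O(n^{m\varepsilon/4})\sum p_T .
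\end{equation}
Here the sum runs over sequences of $m$ possible triples $(u,e,e')$, in which each $u$ lies outside the previous records, and $T$ is the union of the records.

We sum over one triple at a time. Let $B$ consist of $x$, $x'$ and the previous records, so that $|B|=O(1)$. We claim that the sum of $p_{(e\cup e')\setminus B}$ over the possible triples with $u\notin B$ is at most $n^{-\varepsilon/3}$.

\noindent\underline{\textbf{Case I: both threats are along rich hyperplanes}}. These hyperplanes are distinct, and there are $O(n^{2d\varepsilon})$ choices for them. The point $u$ lies in their intersection and contributes at most $d/n$. Every other point contributes $O(1)$. The total is $O(n^{2d\varepsilon-1})$.

\noindent\underline{\textbf{Case II: one link, say $e$, is a poor edge}}. We use Lemma \ref{lem:ext}, noting that a link can meet a set of bounded size in only $O(1)$ ways.
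\begin{itemize}
\item If $e\not\subseteq B\cup e'$, choose $e'$ by part 1. Then choose $e$ by part 3, which applies because $x$ and $u$ are now fixed.
\item If $|e\cap B|\ge2$, choose $e$ by part 3, which applies because $u\notin B$. Then choose $e'$ by part 1.
\item Otherwise $e\cap B=\{x\}$ and $e'=(e\setminus\{x\})\cup\{x'\}$. The hyperplane of $e$ then contains $x'$, and part 4 applies.
\end{itemize}
The total is $O(n^{-\varepsilon/2}\log n)$, which proves the claim.

Hence \eqref{eq:moment} is $O(n^{-m\varepsilon/12})$. We choose $m>36d/\varepsilon$ and sum over the fewer than $n^{2d}$ pairs.
\end{proof}

\subsection{Number of Selected Points}

\begin{proposition}\label{prop:loss}
For every $z\in V$ we have $\E\,r(z)\ge(1-C\eta)p(z)$.
\end{proposition}

\begin{proof}
Define the \emph{loss} of an event as the expectation of $w(z)/p(z)$ times its indicator. Since $\E\,w(z)=p(z)$, we have to show that the event that $z$ fails some test has loss at most $C\eta$. We cover this event by six cases.

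\noindent\underline{\textbf{Case I: (T4) fails}}. By Lemma \ref{lem:product} and part 2 of Lemma \ref{lem:J}, every $u<z$ satisfies
\[\E\big[w(z)(r(u)+\xi(u))\big]=O(n^{2\sqrt\varepsilon})\,p(z)p(u).\]
Sum over the points tied to $z$. Markov's inequality gives the loss $O(n^{\varepsilon+2\sqrt\varepsilon-3/4})=o(1)$.

\noindent\underline{\textbf{Case II: (T3) fails}}. Two points of a rich edge $e$ cannot share a cell, as they would be tied. So $J(e)\le1$. Lemma \ref{lem:product} and part 2 of Lemma \ref{lem:ext} give $\E[w(z)R(z)]\le C\varepsilon\,p(z)\log n$. The loss is at most $C\sqrt\varepsilon\le C\eta$.

\noindent\underline{\textbf{Case III: (T4) holds and (T2) fails at a hyperplane $H$}}. The points $u<z$ of $H$ which are not tied to $z$ have total $r$-value at least $\theta/2$. Apply Lemma \ref{lem:separated} with $m=d+1$, $q=r$ and $F(u)=\{u\}$. As in Case II, a separated sequence together with $z$ has $J\le1$. By Lemma \ref{lem:product}, the loss for $H$ is at most $C(p(H)/\theta)^{d+1}$. The sum over $H$ is at most
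\[C\theta^{-d-1}\sum_{a\in\Z^d,\ |a|>h}|a|^{-d-1}\le\frac{C}{\theta^{d+1}h}=C\eta .\]

\noindent\underline{\textbf{Case IV: (T4) holds and (T2) fails at a cell $K$}}. For $u\in K$ put
\[q(u)=r(u)\prod_{v\in K,\ v<u}(1-r(v)).\]
The sum of $q(u)$ over $u<z$ telescopes, and it exceeds $1-\eta/4$. After discarding the points tied to $z$, it is still at least $1-\eta/3$.

Apply Lemma \ref{lem:separated} with $F(u)=\{u\}$. For a separated sequence, let $T=\{u_1,\dots,u_m,z\}$. A point of $K$ threatens all later points of $T$. A point outside $K$ which threatens two points of $T$ is a cross threat to them, because $T$ has no tied pair. Hence
\[J(T)\le\sum_{i=1}^m\ \sum_{v\in K,\ v<u_i}\ell(v)+o(1),
\qquad\text{so}\qquad
\prod_iq(u_i)\le\ee^{-J(T)+o(1)}\prod_iw(u_i).\]
By Lemma \ref{lem:product} and \eqref{eq:cell}, the loss for $K$ is at most $3\big(\frac{1-\eta/2}{1-\eta/3}\big)^m$. This holds for every fixed $m$, and $z$ lies in $O(1)$ cells. So the loss is $o(1)$.

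\noindent\underline{\textbf{Case V: (T3) holds and (T1) fails}}. By \eqref{eq:weight}, the sum of $\ell$ over the points threatening $z$ exceeds $(d-1-\varepsilon)\log n-\log d$. Cells account for $O(1)$ of this, and rich edges for at most $2\sqrt\varepsilon\log n$. The points threatening $z$ by poor edges therefore have total $r$-value at least
\[X=(1-\eta/2)(d-1)\log n .\]
For each such point $u$, choose a corresponding poor edge $e$ and take the record $e\setminus\{z\}$. By Lemma \ref{lem:separated} with $m=k$, the loss is at most
\[\frac{2}{X^k\,p(z)}\sum\E\Big[w(z)\prod_{i=1}^kr(u_i)\prod_y\xi(y)\Big].\]
The sum runs over sequences of poor edges $e_1,\dots,e_k$ whose union has no tied pair, where $e_i$ ends with $u_i,z$ and no other edge contains $u_i$. The index $y$ runs over the remaining points of the union.

First consider the sequences in which the edges meet only in $z$ and no two points share a cell. They have $J\le1$. By Lemma \ref{lem:product} and Proposition \ref{prop:degree}, their contribution to the loss is at most $2\ee\big(\frac{1-\eta}{1-\eta/2}\big)^k\le2\ee\eta$.

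A term vanishes if one of the points $y$ shares a cell with a later point of the union. So in every other nonzero term, some $e_i$ contains a point $v\ne z$ which lies in a previous edge, or which shares a cell with $z$ or with a point of a previous edge. Given the previous edges, there are $O(1)$ points $v$ of the first kind, and those of the second kind have total weight $O(1)$. By part 3 of Lemma \ref{lem:ext}, the choice of $e_i$ contributes $O(n^{-\varepsilon/2})$. Each other edge contributes $O(\log n)$, and $J=O(1)$. These terms add $o(1)$ to the loss.

\noindent\underline{\textbf{Case VI: (T1) holds and (T5) fails}}. Here $w(z)\le1$. By Proposition \ref{prop:cross}, the loss is at most $n^{-d}/p(z)=o(1)$.
\end{proof}

\begin{theorem}\label{thm:criterion}
If $d\ge3$ and $\rho$ is an admissible profile, then
\[f_d(n)\ge\Big(\int_0^1\rho-o(1)\Big)n .\]
\end{theorem}

\begin{proof}
Proposition \ref{prop:loss} gives $\E|S|\ge(1-C\eta)\,n\int_0^1\rho$. The set $S$ has at most one point in each cell, and hence at most $d$ points on each hyperplane of height at most $h$. It also contains no edge and no tied pair. So any $d+1$ of its points on a hyperplane include a minimal affinely dependent set $T$ of size $m\le d$. It remains to destroy these sets.

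By Lemma \ref{lem:weights}, the sum of $p_{T'}$ over all $(d+1)$-sets $T'\subseteq V$ whose affine span is a hyperplane is at most
\[p(V)\sum_{0<|a|\le Cn^{d-1}}C|a|^{-d}=O(n\log n).\]
Each $T$ extends to such a set by adding $d+1-m\ge1$ points, each outside the span of the previous ones. At every step the available points have weight at least $p(V)-d$, which is of order $n$, and each $T'$ arises $O(1)$ times. Therefore $\sum_Tp_T=O(\log n)$.

By Lemmas \ref{lem:product} and \ref{lem:J}, the expected number of these sets inside $S$ is $O(\log n)$. Deleting one point from each leaves a set in general position. As $\eta$ is arbitrary, the theorem follows.
\end{proof}

\subsection{No Four Coplanar Points}

Now let $d=3$. We first bound $\Phi$ by a function of one variable. The symmetrization below is of the kind used by Busemann \cite{Busemann} and Christ \cite{Christ}.

\begin{lemma}\label{lem:symm}
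Let $x\in[0,1]^3$ and $t=x_1$. Put $M(u)=\int_0^u\rho(t-v)\,dv$ and $N(u)=\int_0^u\rho(t-v)v^2\,dv$. Then $\Phi(x)\le12\Psi(t)$, where
\[\Psi(t)=\int_0^t\rho(t-u)\Big(\frac{M(u)^2}{u}-\frac{M(u)N(u)}{4u^3}\Big)du .\]
\end{lemma}

\begin{proof}
Let $K=[0,1]^2-(x_2,x_3)$. For $\omega\in S^1$, let $\chi(\omega,s)$ be the length of the chord $\{Y\in K\mid Y\cdot\omega=s\}$. Parametrize a hemisphere by $a=(m,\omega)/\sqrt{1+m^2}$ with $m\ge0$. Then $da=(1+m^2)^{-3/2}\,dm\,d\omega$ and
\[A_x(a)=\sqrt{1+m^2}\int_0^t\rho(t-u)\,\chi(\omega,mu)\,du .\]
Consequently
\[\Phi(x)=\int_{[0,t]^3}g(u)\prod_{i=1}^3\rho(t-u_i)\,du,\qquad
g(u)=\int_{S^1}\int_0^\infty\prod_{i=1}^3\chi(\omega,mu_i)\,dm\,d\omega .\]

The quotient $g(u)/(u_1u_2u_3)$ is the integral, over all lines with their invariant measure, of the product of the chord lengths of the bodies $K_i=K/u_i$. Write the lines as graphs $s\mapsto\alpha s+\beta$, so that the measure is $(1+\alpha^2)^{-3/2}\,d\alpha\,d\beta$. The quotient becomes
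\[\int_{\R^3}\operatorname{area}\{(\alpha,\beta)\mid(s_i,\alpha s_i+\beta)\in K_i\text{ for }i=1,2,3\}\,ds .\]
The integrand is the area of an intersection of three strips. By the Brunn--Minkowski inequality, it is an even log-concave function of their offsets, so it is largest when they are centred. Simultaneous Steiner symmetrization of the $K_i$ therefore does not decrease the integral. Iterating in suitable directions, we may replace $K$ by the centred disc of area $1$.

If $u_1\ge u_2,u_3$, this gives
\[g(u)\le\frac{16}{\pi u_1}\int_0^1\sqrt{1-s^2}\,\sqrt{1-\frac{s^2u_2^2}{u_1^2}}\,\sqrt{1-\frac{s^2u_3^2}{u_1^2}}\,ds
\le\frac4{u_1}\Big(1-\frac{u_2^2+u_3^2}{8u_1^2}\Big).\]
In the last step we applied the inequality of arithmetic and geometric means to the last two roots. Integrating over $u_2,u_3\le u_1$, and allowing for the three choices of the largest variable, proves the lemma.
\end{proof}

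\begin{theorem}\label{thm:main}
The $n\times n\times n$ grid contains $(6/5-o(1))n$ points of which no four are coplanar.
\end{theorem}

\begin{proof}
Put $\tau=11/50$, $b=9/13$ and $\delta=3-b=30/13$. Let $\rho=3$ on $[0,\tau]$ and $\rho=b$ on $(\tau,1]$. Then $\int_0^1\rho=0.66+0.54=6/5$. Since $\zeta(3)>1.2$, Theorem \ref{thm:criterion} and Lemma \ref{lem:symm} reduce the claim to $\Psi(t)\le0.6$ for all $t\in[0,1]$.

\noindent\underline{\textbf{Case I: $t\le\tau$}}. Here $M(u)=3u$ and $N(u)=u^3$. Thus $\Psi(t)=\frac{99}8t^2\le\frac{99}8\tau^2=0.59895$.

\noindent\underline{\textbf{Case II: $t=\tau+s$ with $s>0$}}. The range $u\le s$ contributes $\frac{11}{24}b^3s^2$. For $s\le u\le t$ we have $M(u)=3u-\delta s$ and $N(u)=u^3-\delta s^3/3$, so this range contributes
\[3\int_s^t\Big(\frac{33u}4-\frac{23\delta s}4+\frac{\delta^2s^2}{u}+\frac{\delta s^3}{4u^2}-\frac{\delta^2s^4}{12u^3}\Big)du .\]
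With $v=s/t\in(0,39/50]$, integration gives
\[\Psi(t)=\frac{99}8\tau^2+s\tau\Big(G(v)-\frac{783}{52}\Big),\]
where
\[G(v)=\frac{11b^3}{24}\,\frac{v}{1-v}+3\delta^2\,\frac{v\log(1/v)}{1-v}+\frac{3\delta}4\,v-\frac{\delta^2}8\,v(1+v).\]
The derivative of $v\log(1/v)/(1-v)$ is $(\log(1/v)-1+v)/(1-v)^2\ge1/2$, and that of $v(1+v)$ is at most $3$. So $G$ is increasing. Using $\log(50/39)<0.2485$, we obtain
\[G(39/50)<0.540+14.076+1.350-0.924=15.042<\frac{783}{52}.\]
Hence $\Psi(t)<\frac{99}8\tau^2<0.6$.
\end{proof}

\begin{remark}
If no four points are coplanar, no two segments joining them cross. Theorem \ref{thm:main} therefore gives a crossing-free straight-line grid drawing of the complete graph $K_N$ in a cube of side $(5/6+o(1))N$.
\end{remark}

\section{Generalizations}\label{section:generalization}\label{sec:general}

A constant profile is already enough to surpass the moment curve in every dimension. Let $\kappa_j$ be the volume of the unit ball in $\R^j$. Busemann's intersection inequality \cite{Busemann}, in its form for bounded Borel sets $K\subseteq\R^d$ \cite{Gardner}, states that
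\begin{equation}\label{eq:busemann}
\int_{S^{d-1}}\vol_{d-1}(K\cap a^\perp)^d\,da\le\frac{d\,\kappa_{d-1}^d}{\kappa_d^{d-2}}\,\vol_d(K)^{d-1}.
\end{equation}

\begin{theorem}\label{thm:general}
For every $d\ge3$ we have $f_d(n)\ge(\min\{c_d,d\}-o(1))n$, where
\[c_d=\Big(\frac{4\,(d-1)!\,\zeta(d)\,\kappa_d^{d-2}}{\kappa_{d-1}^d}\Big)^{1/d}>1 .\]
\end{theorem}

\begin{proof}
Let $\rho$ be the constant $\min\{c_d,d\}$. Given $x$, put $B=([0,x_1]\times[0,1]^{d-1})-x$ and $K=B\cup(-B)$. The set $K$ has volume at most $2$, and almost every central section of $K$ has twice the volume of the corresponding section of $B$. By \eqref{eq:busemann},
\[\Phi(x)\le\frac12\Big(\frac\rho2\Big)^d\,\frac{d\,\kappa_{d-1}^d}{\kappa_d^{d-2}}\,2^{d-1}\le d!\,\zeta(d).\]
So Theorem \ref{thm:criterion} applies.

It remains to check that $c_d>1$. Direct evaluation gives $c_3>1.09$, $c_4>1.19$ and $c_5>1.37$. In general, the function $\gamma(s)=\log\Gamma(s+1)$ satisfies $\gamma(0)=0$ and $0\le\gamma''(s)\le1/s$. Hence
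\[\log\frac{\kappa_{d-1}^d}{\kappa_d^{d-1}}
=(d-1)\gamma\big(\tfrac d2\big)-d\gamma\big(\tfrac{d-1}2\big)
\le\tfrac d2\gamma'\big(\tfrac d2\big)-\gamma\big(\tfrac d2\big)
=\int_0^{d/2}s\gamma''(s)\,ds\le\frac d2 .\]
As $\kappa_d<6$, we get $c_d^d\ge\frac23(d-1)!\,\ee^{-d/2}$, which exceeds $1$ for all $d\ge5$.
\end{proof}

\begin{remark}
The order of the sweep is essential to this computation for $d=3$. Each point is visited while all earlier points lie on one side of it, and this halves the bound given by \eqref{eq:busemann}. Without that factor the constant would be $2^{-1/3}c_3<0.87$, which is worse than the moment curve.
\end{remark}

\section{Conclusion}

We have shown that $\liminf_{n\to\infty}f_d(n)/n>1$ for every $d\ge3$, so that the modular moment curve is not asymptotically optimal in any of these dimensions. For the no-four-in-plane problem the bounds are now
\[(6/5-o(1))n\le f_3(n)\le3n .\]
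We do not expect the constant $6/5$ to be sharp. Our profile has only two steps and depends on a single coordinate, and any admissible profile of larger mass would improve the bound through Theorem \ref{thm:criterion}. Determining the asymptotic behaviour of $f_3(n)/n$ remains open.

\end{document}
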